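\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Quantum spreadability for finite sequences and non-tracial states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curran proved that an infinite quantum spreadable sequence in a tracial W$^*$-probability space is free and identically distributed over its tail algebra. We prove a finite form of this theorem. The moments of order $m$ of a quantum spreadable sequence of length $n$ lie within $300m^3/n$ of those of an explicit sequence which is free with amalgamation, and within $300m^2/n$ once $n\ge 72m^3$. The rate $1/n$ is optimal. For infinite sequences we determine exactly which quantum increasing sequence spaces are needed, and we find the condition which replaces traciality. Without this condition the theorem fails, even for a faithful normal state.
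\end{abstract}

\maketitle

\section*{Introduction}

A sequence of random variables is \textit{spreadable} if all of its subsequences of a given length have the same distribution. By the theorem of Ryll-Nardzewski \cite{rn}, which strengthens that of de Finetti, an infinite spreadable sequence is conditionally i.i.d. For finite sequences one can only ask for an approximation. The model result is due to Diaconis and Freedman \cite{df}: any $m$ terms of an exchangeable sequence of length $n$ are within $m(m-1)/n$ in variation of a mixture of i.i.d.\ sequences. Finite spreadable sequences are less well behaved, see \cite{kal,dtv}.

In free probability the role of permutations is played by the quantum permutations of Wang \cite{wang}. K\"ostler and Speicher \cite{ksp} showed that an infinite \textit{quantum exchangeable} sequence is free and identically distributed over its tail algebra. Curran \cite{cur1} extended this to sequences of algebras, and obtained an approximation of order $1/n$ for finite quantum exchangeable sequences, with an unspecified dependence on the order of the moment. Finite theorems for other free easy quantum groups are given in \cite{jwang}. These results rest on integration over a compact quantum group.

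In \cite{cur2}, Curran introduced the quantum increasing sequence spaces $A_i(k,n)$ and the corresponding notion of \textit{quantum spreadability}. He proved that for an infinite sequence in a tracial W$^*$-probability space, quantum spreadability is again equivalent to freeness and identical distribution over the tail algebra. The case of finite sequences, where there is neither a Haar state nor an ergodic theorem to use, was left open there.

The purpose of this paper is to treat that case, and to find the exact hypotheses of the infinite theorem (see Section \ref{background} for definitions). Given unital $*$-homomorphisms $\rho_1,\dotsc,\rho_n$ from $C$ into $(M,\tau)$, let $(p_{ij})_{1\le i\le n}$, $j\in\N$, be freely independent partitions of unity in a tracial W$^*$-probability space $(A,\psi)$, with $\psi(p_{ij})=1/n$. We call
\[
\wh\rho_j(c)=\sum_{i=1}^n\rho_i(c)\otimes p_{ij}\qquad(j\in\N)
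\]
the \textit{free sample} drawn from $(\rho_1,\dotsc,\rho_n)$. This infinite sequence in $M\overline\otimes A$ is free and identically distributed with respect to the conditional expectation $\mathrm{id}\otimes\psi$ onto $M$. Our main result is the following.

\begin{maintheorem}\label{finite}
Let $(\rho_1,\dotsc,\rho_n)$ be a quantum spreadable sequence of unital $*$-homomorphisms from a unital $*$-algebra $C$ into a tracial W$^*$-probability space $(M,\tau)$. Let $c_1,\dotsc,c_m\in C$ satisfy $\|\rho_1(c_r)\|\le1$, and let $1\le j_1,\dotsc,j_m\le n$, with no value occurring more than $d\le m$ times. If $n\ge72dm^2$, then
\[
\bigl|\tau(\rho_{j_1}(c_1)\dotsb\rho_{j_m}(c_m))-(\tau\otimes\psi)(\wh\rho_{j_1}(c_1)\dotsb\wh\rho_{j_m}(c_m))\bigr|\le\frac{300\,m^2}{n}.
\]
For arbitrary $n$, the left hand side is at most $300\,dm^2/n\le300\,m^3/n$.
\end{maintheorem}

Letting $n\to\infty$, the distribution of an infinite quantum spreadable sequence is a limit of quantum exchangeable ones. So Theorem \ref{finite} contains the implication from quantum spreadability to quantum exchangeability which is the new content of the theorem of \cite{cur2}.

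For infinite sequences we can weaken both hypotheses of that theorem. Quantum spreadability asks for invariance under every $A_i(k,n)$; we show that the spaces $A_i(k,k+2)$ are enough. Traciality is replaced by a continuity condition which we call \textit{tightness} (Definition \ref{tight}). It is automatic for traces, and also for the right half of any stationary sequence indexed by $\Z$.

\begin{maintheorem}\label{infinite}
Let $\mathcal S$ be a set of pairs $(k,n)$, $k\le n$, such that
\begin{equation}\tag{$*$}\label{star}
\sup\{k:(k,n)\in\mathcal S\text{ for some }n\ge k+2\}=\infty.
\end{equation}
Let $(\rho_i)_{i\in\N}$ be unital $*$-homomorphisms from $C$ into a von Neumann algebra with a faithful normal state $\varphi$, not necessarily tracial. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $(\rho_i)_{i\in\N}$ is quantum exchangeable.
\item[(ii)] $(\rho_i)_{i\in\N}$ is tight, and is $(k,n)$-invariant for every $(k,n)\in\mathcal S$.
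\item[(iii)] $(\rho_i)_{i\in\N}$ is free and identically distributed with respect to a $\varphi$-preserving conditional expectation from the von Neumann algebra it generates onto its tail algebra.
\end{enumerate}
\end{maintheorem}

The equivalence of (i) and (iii), which needs no trace, is from \cite{ksp,cur1}. One might therefore expect that the trace could simply be dropped from \cite{cur2}. This is not so, and the other features of our theorems are also necessary.

\begin{maintheorem}\label{sharp}\hfill
\begin{enumerate}
\item For each $n\ge2$ there is a quantum spreadable sequence of length $n$ in a tracial W$^*$-probability space with the following property. For every even $m\le n$ and every exchangeable sequence, the two sequences have a moment of order $m$, in unitaries of $C$, on which they differ by at least $m/(16n)$.
\item There is an infinite quantum spreadable sequence, in a von Neumann algebra with a faithful normal state, which is not exchangeable.
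\item If $\mathcal S$ does not satisfy \eqref{star}, there is an infinite exchangeable sequence in a tracial W$^*$-probability space which is $(k,n)$-invariant for all $(k,n)\in\mathcal S$ but not quantum exchangeable.
\end{enumerate}
\end{maintheorem}

By (1), the rate $1/n$ in Theorem \ref{finite} is optimal. By (2), that theorem has no analogue for general faithful normal states. We have not determined the optimal dependence on $m$: for large $n$ the worst error is between constant multiples of $m/n$ and $m^2/n$. Nor do we know whether the bound $O(m^2/n)$ holds without a lower bound on $n$.

For other work on noncommutative spreadability see \cite{kos,liu,dr}; in particular Liu \cite{liu} used two-sided sequences to treat monotone and Boolean independence with non-faithful states. The threshold $n\ge k+2$ also appears in J\'oziak's theorem \cite{joz} that $A_i(k,n)$ generates the quantum permutation group when $2\le k\le n-2$.

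The paper has five sections. Section \ref{background} collects definitions and known results. In Section \ref{sampling} we regard a moment of a free sample as a polynomial in the sampling measures, and estimate its second derivatives. In Section \ref{finsec} we extend these estimates to measures with infinite support, and prove Theorem \ref{finite}. Theorem \ref{infinite} is proved in Section \ref{infsec}, and Theorem \ref{sharp} in Section \ref{examples}.

\section{Background and notations}\label{background}

\begin{para}\textbf{Notations.}
We write $[n]=\{1,\dotsc,n\}$, and $C$ is always a unital $*$-algebra. A \textit{W$^*$-probability space} $(M,\varphi)$ is a von Neumann algebra with a faithful normal state; it is \textit{tracial} if $\varphi$ is a trace. We set $|x|_2=\varphi(x^*x)^{1/2}$.

We use two standard facts. First, closed balls of $M$ are complete for $|\;|_2$, which induces the strong topology on them. Second, if two families of $*$-homomorphisms into W$^*$-probability spaces have the same joint moments, then there is a state-preserving isomorphism between the von Neumann algebras they generate which carries one family to the other. In particular $\|\rho_i(c)\|$ does not depend on $i$ for an identically distributed sequence.

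The \textit{tail algebra} of $(\rho_i)_{i\in\N}$ is $B=\bigcap_hW^*(\rho_i(C):i>h)$, and $\wt\rho_i=\rho_i*\mathrm{id}$ denotes the extension of $\rho_i$ to the free product $C*B$.
\end{para}

\begin{para}\textbf{Free probability.}
We refer to \cite{vdn,ns} for background. The sequence $(\rho_i)$ is \textit{identically distributed} with respect to a conditional expectation $E$ onto $B$ if $E\circ\wt\rho_i$ does not depend on $i$. It is \textit{free} with respect to $E$ if $E[\wt\rho_{i_1}(\beta_1)\dotsb\wt\rho_{i_m}(\beta_m)]=0$ whenever neighbouring indices are distinct and each $E[\wt\rho_{i_r}(\beta_r)]=0$.

Let $NC(m)$ be the lattice of non-crossing partitions of $[m]$, with M\"obius function $\mu_m$, and let $\ker\mathbf j$ be the partition of $[m]$ into the level sets of $\mathbf j=(j_1,\dotsc,j_m)$. If $D_1,\dotsc,D_k$ are free in $(A,\psi)$ and $a_r\in D_{j_r}$, the vanishing of mixed cumulants gives
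\begin{equation}\label{mc}
\psi(a_1\dotsb a_m)=\sum_{\substack{\sigma,\pi\in NC(m)\\ \sigma\le\pi\le\ker\mathbf j}}\mu_m(\sigma,\pi)\prod_{V\in\sigma}\psi\Bigl(\prod_{r\in V}a_r\Bigr).
\end{equation}
\end{para}

\begin{para}\textbf{Quantum increasing sequences.}
Following \cite{cur2}, $A_i(k,n)$ is the universal unital C$^*$-algebra generated by projections $u_{ij}$, $i\in[n]$, $j\in[k]$, such that $\sum_iu_{ij}=1$ for each $j$, and $u_{ij}u_{i'j'}=0$ when $j<j'$ and $i\ge i'$. These relations give
\begin{equation}\label{sign}
u_{ij}u_{i'j'}=0\quad\text{unless}\quad\sgn(i-i')=\sgn(j-j').
\end{equation}
\end{para}

\begin{definition}
A sequence $(\rho_i)$ of length at least $n$ is \textit{$(k,n)$-invariant} if
\begin{equation}\label{inv}
\sum_{\mathbf i\in[n]^m}\varphi(\rho_{i_1}(c_1)\dotsb\rho_{i_m}(c_m))\,u_{i_1j_1}\dotsb u_{i_mj_m}=\varphi(\rho_{j_1}(c_1)\dotsb\rho_{j_m}(c_m))\,1
\end{equation}
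for all $m$, $\mathbf j\in[k]^m$ and $c_1,\dotsc,c_m\in C$. It is \textit{quantum spreadable} if this holds for all $k\le n$ with $n$ at most its length. It is \textit{quantum exchangeable} if \eqref{inv} holds, for $k=n$ at most its length, whenever $(u_{ij})$ is a square matrix of projections whose rows and columns sum to $1$.
\end{definition}

Equation \eqref{inv} says that the joint distribution is invariant under the $*$-homomorphism $c^{(j)}\mapsto\sum_ic^{(i)}\otimes u_{ij}$ between free products of copies of $C$, so it can be checked on any spanning set of the free product. Taking $u_{ij}\in\{0,1\}$ shows that quantum spreadability implies spreadability, and quantum exchangeability implies exchangeability.

\begin{theorem}[{\cite{ksp}, \cite[Section 3]{cur2}}]\label{known}
A sequence which is free and identically distributed with respect to a $\varphi$-preserving conditional expectation is quantum exchangeable. A quantum exchangeable sequence is quantum spreadable. Neither statement requires $\varphi$ to be a trace.
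\end{theorem}

\section{Free sampling}\label{sampling}

\begin{para}
In this section and the next we fix the data of Theorem \ref{finite}, and assume that $n\ge72dm^2$. An increasing relabelling of the indices changes neither moment in the theorem. So we may assume that $\{j_1,\dotsc,j_m\}=[k]$, and we let $m_j\le d$ be the number of $r$ with $j_r=j$.

Two points $\mathbf x,\mathbf y\in\R^m$ have the same \textit{order type} if $\sgn(x_r-x_{r'})=\sgn(y_r-y_{r'})$ for all $r,r'$. By spreadability, $T(\mathbf i)=\tau(\rho_{i_1}(c_1)\dotsb\rho_{i_m}(c_m))$ depends only on the order type of $\mathbf i\in[n]^m$. Since $m\le n$, it extends uniquely to a function $T$ on $\R^m$ with the same property.
\end{para}

\begin{definition}
Let $\bnu=(\nu_1,\dotsc,\nu_k)$ denote a tuple of Borel probability measures on $\R$. We call $\bnu$ \textit{small} if the union of the supports has at most $n/2$ points. A \textit{polynomial functional} is a function
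\[
P(\bnu)=\int K(\mathbf x)\,d\nu_{j_1}(x_1)\dotsb d\nu_{j_m}(x_m)
\]
whose kernel $K$ is bounded and Borel. For $\sigma\in NC(m)$, let $\mathbf x^\sigma$ be obtained from $\mathbf x$ by replacing each $x_r$ with $x_{\min V}$, where $V$ is the block containing $r$. We let $F$ be the polynomial functional with kernel
\[
K(\mathbf x)=\sum_{\substack{\sigma,\pi\in NC(m)\\ \sigma\le\pi\le\ker\mathbf j}}\mu_m(\sigma,\pi)\,T(\mathbf x^\sigma).
\]
\end{definition}

This kernel depends only on the order type of $\mathbf x$. Hence $F$ is unchanged when all of the measures are moved by one increasing map. For measures on $[n]$, it is a moment of a free sample with non-uniform weights.

\begin{lemma}\label{model}
Suppose that each $\nu_j$ is supported on $[n]$. Let $(p_{ij})_{i\in[n]}$, $j\in[k]$, be free partitions of unity in a tracial W$^*$-probability space $(A,\psi)$, with $\psi(p_{ij})=\nu_j(\{i\})$. Then
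\[
F(\bnu)=(\tau\otimes\psi)(X_1\dotsb X_m),\qquad\text{where }X_r=\sum_i\rho_i(c_r)\otimes p_{ij_r}.
\]
\end{lemma}

\begin{proof}
The right hand side is $\sum_{\mathbf i}T(\mathbf i)\psi(p_{i_1j_1}\dotsb p_{i_mj_m})$. Apply \eqref{mc}. The product over the blocks of $\sigma$ vanishes unless $\sigma\le\ker\mathbf i$, and then equals $\prod_{V\in\sigma}\nu_{j_{\min V}}(\{i_{\min V}\})$. Summing over $\mathbf i$ gives the integral of $T(\mathbf x^\sigma)$.
\end{proof}

\begin{para}
Fix $j,l\in[k]$, possibly equal, and $a,b\in\R$. Add $s(\delta_a-\nu_j)$ to the $j$th entry of $\bnu$ and $t(\delta_b-\nu_l)$ to the $l$th, and let $H_{jl}(\bnu;a,b)$ be the coefficient of $st$ in the resulting value of $F$. Explicitly,
\begin{equation}\label{hess}
H_{jl}(\bnu;a,b)=\sum_{\substack{r\ne r'\\ j_r=j,\ j_{r'}=l}}\int K(\mathbf x)\,d(\delta_a-\nu_j)(x_r)\,d(\delta_b-\nu_l)(x_{r'})\prod_{q\ne r,r'}d\nu_{j_q}(x_q).
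\end{equation}
For fixed $a,b$ this is a polynomial functional of $\bnu$. The next proposition is the key estimate, and is where the trace is used.
\end{para}

\begin{proposition}\label{key}
Let $\bnu$ be small.
\begin{enumerate}
\item $|H_{jl}(\bnu;a,b)|\le4m_jm_l$ for all $a,b\in\R$.
\item If $a<b$ and $[a,b]$ meets none of the supports, then
\[
|H_{jl}(\bnu;a,b)-H_{jl}(\bnu;b,a)|\le144\,m_jm_l/n.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
After applying an increasing map, we may assume that $a$, $b$ and the supports lie in $[n]$. Take $(p_{ih})$ and $X_r$ as in Lemma \ref{model}, and let $s,t>0$ with $s+t<1$. We realize $A$ as the free product of finite-dimensional commutative algebras $D_h\ni p_{ih}$, where $D_j$ and $D_l$ contain additional projections $e$ and $f$ of traces $s$ and $t$. If $j\ne l$, we take $e$ independent of $(p_{ij})_i$ and $f$ independent of $(p_{il})_i$. If $j=l$, we take $ef=0$ and the pair $(e,f)$ independent of $(p_{ij})_i$. Write $\omega=\tau\otimes\psi$, and set
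\[
\Delta_r(a)=1_{j_r=j}\,e(\rho_a(c_r)-X_r),\qquad\Delta'_r(b)=1_{j_r=l}\,f(\rho_b(c_r)-X_r).
\]
By Lemma \ref{model}, $H_{jl}(\bnu;a,b)$ is the coefficient of $st$ in $\omega\bigl(\prod_r(X_r+\Delta_r(a)+\Delta_r'(b))\bigr)$.

Expand this product, and let $G_{R,R'}$ be the trace of the term in which $\Delta$ is chosen on $R\subset[m]$ and $\Delta'$ on the disjoint set $R'$. Evaluate $G_{R,R'}$ by \eqref{mc}. A partition $\sigma$ contributes $0$ if one of its blocks meets both $R$ and $R'$. Otherwise it contributes a constant times $s^\alpha t^\beta$, where $\alpha$ and $\beta$ count the blocks meeting $R$ and $R'$. So if $R,R'$ are non-empty then $st$ divides $G_{R,R'}$. Moreover, the coefficient of $st$ vanishes unless $R$ and $R'$ are non-empty and lie in two distinct blocks of a non-crossing partition.

Regard $[m]$ as a cycle. For such $R,R'$ there are unique $r\in R$ and $r'\in R'$ such that $R$ lies in the arc $[r,r')$ and $R'$ in the arc $[r',r)$. Summing over all $R,R'$ with given $r,r'$, and using that $\omega$ is a trace, we obtain
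\begin{equation}\label{factor}
H_{jl}(\bnu;a,b)=\lim_{s,t\to0}\frac1{st}\sum_{\substack{r\ne r'\\ j_r=j,\ j_{r'}=l}}\omega\bigl(Y_{rr'}(a)Z_{rr'}(b)\bigr),
\end{equation}
where, with the products taken in cyclic order,
\[
Y_{rr'}(a)=\Delta_r(a)\Bigl(\prod_{q\in(r,r')}(X_q+\Delta_q(a))\Bigr)f,\qquad
Z_{rr'}(b)=\Delta'_{r'}(b)\Bigl(\prod_{q\in(r',r)}(X_q+\Delta'_q(b))\Bigr)e.
\]

The product $W$ in the middle of $Y_{rr'}(a)$ is a contraction in $M\otimes A_0$, where $A_0$ is generated by $e$ and the $p_{ih}$. In a free product, the expectation onto a free product of subalgebras restricts on each factor to the expectation onto its subalgebra. So the expectation of $f$ onto $A_0$ is $t$ if $j\ne l$, and $t(1-e)/(1-s)$ if $j=l$. Since $\Delta_r(a)=(\rho_a(c_r)-X_r)e$,
\begin{equation}\label{norm}
|Y_{rr'}(a)|_2^2\le4\,\omega(fW^*eW)\le\frac{4t}{1-s}\,\omega(W^*eW)\le\frac{4st}{1-s}.
\end{equation}
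In the same way $|Z_{rr'}(b)|_2^2\le4st/(1-t)$. Now (1) follows from \eqref{factor} and the Cauchy--Schwarz inequality.

For (2), let $N=\lfloor n/8\rfloor$, so that $N\ge n/9$. We may arrange that $a,b$ lie in an interval $I\subset[n]$ of $4N$ points which meets none of the supports. Fix $r,r'$ and drop them from the notation. By spreadability, for $i,i'\in I$ each of
\[
\omega(Y(i)^*Y(i')),\qquad\omega(Z(i)^*Z(i')),\qquad\omega(Y(i)Z(i'))
\]
depends only on $\sgn(i-i')$. Divide $I$ into consecutive intervals $I_1,\dotsc,I_4$ of length $N$, and set
\[
\bar Y=\frac1N\Bigl(\sum_{i\in I_1}Y(i)-\sum_{i\in I_3}Y(i)\Bigr),\qquad
\bar Z=\frac1N\Bigl(\sum_{i\in I_2}Z(i)-\sum_{i\in I_4}Z(i)\Bigr).
\]
Then $\omega(\bar Y\bar Z)=\omega(Y(a)Z(b))-\omega(Y(b)Z(a))$. The coefficients in $\bar Y$ are real, their sum is $0$, and the sum of their squares is $2/N$. Hence
\[
|\bar Y|_2^2=\frac2N\bigl(|Y(a)|_2^2-\operatorname{Re}\omega(Y(a)^*Y(b))\bigr)\le\frac4N|Y(a)|_2^2,
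\]
and likewise for $\bar Z$. By \eqref{factor} and \eqref{norm}, the difference in (2) is at most $16m_jm_l/N\le144m_jm_l/n$.
\end{proof}

\section{Finite quantum spreadable sequences}\label{finsec}

For a measure with more than $n$ points in its support, $F$ is not given by Lemma \ref{model}, and no positivity is available. We reach such measures by polynomial interpolation. The following inequality, and its use to compare a measure with its empirical measures, are essentially due to Zhandry \cite{zh}; see \cite{cgtv} for a related method in random matrix theory. We include a proof.

\begin{lemma}\label{interp}
Let $h$ be a polynomial of degree at most $D\ge1$ such that $|h(1/N)|\le L$ for all $N\in\N$. Then $|h(1/N)-h(0)|\le18D^3L/N$ for all $N\in\N$.
\end{lemma}

\begin{proof}
The polynomial $g(x)=(h(x)-h(0))/x$ has degree less than $D$, and $|g(1/N)|\le2LN$. For $i\in[D]$ let $z_i=2D^3/i^2$, and define integers by $N_D=2D$ and $N_i=N_{i+1}+\lceil z_i-z_{i+1}\rceil$. Then $z_i\le N_i\le z_i+D$ and $|N_i-N_{i'}|\ge|z_i-z_{i'}|$. If $N\le N_1$ then $|g(1/N)|\le6D^3L$.

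If $N>N_1$, the Lagrange basis polynomials $\ell_i$ for the nodes $1/N_i$ satisfy
\[
|\ell_i(1/N)|\le\prod_{i'\ne i}\frac{N_i}{|N_i-N_{i'}|}\le\Bigl(1+\frac{i^2}{2D^2}\Bigr)^{D}\prod_{i'\ne i}\frac{i'^2}{|i'^2-i^2|}.
\]
The first factor is at most $e^{i^2/2D}$, and the last product equals
\[
\frac{2(D!)^2}{(D-i)!\,(D+i)!}=2\prod_{r=1}^i\Bigl(1-\frac i{D+r}\Bigr)\le2e^{-i^2/2D}.
\]
So $|\ell_i(1/N)|\le2$, and $|g(1/N)|\le4L\sum_iN_i\le4L(\pi^2D^3/3+D^2)\le18D^3L$.
\end{proof}

\begin{lemma}\label{extrap}
Let $P$ be a polynomial functional and $\Omega_1,\dotsc,\Omega_k\subset\R$ Borel sets. Let $L$ be the supremum of $|P(\bnu)|$ over all $\bnu$ with $\nu_j(\Omega_j)=1$ for each $j$, and let $L_0$ be the supremum over those which are small. Then $L\le2L_0$.
\end{lemma}

\begin{proof}
Note that $L<\infty$. Replace $\nu_j$ by the empirical measure of $N$ independent samples from it, keeping the other measures fixed. Group the terms of $P$ according to which of the $m_j$ coordinates use the same sample. This shows that the expected value of $P$ is
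\[
\sum_\pi N^{-m_j}N(N-1)\dotsb(N-|\pi|+1)\,I_\pi,
\]
where $\pi$ runs over the partitions of these coordinates, $I_\pi$ does not depend on $N$, and $I_\pi=P(\bnu)$ for the partition into singletons. So it equals $h(1/N)$ for a polynomial $h$ of degree at most $m_j$ with $h(0)=P(\bnu)$, and it is bounded by $L$.

By Lemma \ref{interp}, some outcome of the sampling lowers $|P|$ by at most $18m_j^3L/N$. Do this for $j=1,\dotsc,k$ in turn, with $N=36dm\,m_j$. The resulting tuple has at most $36dm^2\le n/2$ atoms, and $|P|$ has been lowered by at most $\frac L2\sum_jm_j^2/(dm)\le\frac L2$. Hence $L\le L_0+L/2$.
\end{proof}

Let $\lambda_j$ be Lebesgue measure on $(j-1,j)$, and let $\lambda$ be normalized Lebesgue measure on $(0,k)$. Part (1) below is our only use of quantum, rather than classical, spreadability. The representation of $A_i(k,n)$ by free partitions of unity on which it depends comes from \cite[Section 4]{cur2}.

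\begin{corollary}\label{all}\hfill
\begin{enumerate}
\item $F(\lambda_1,\dotsc,\lambda_k)=T(\mathbf j)$.
\item $|H_{jl}(\bnu;a,b)|\le8m_jm_l$ for all $\bnu$, $a$ and $b$.
\item If $a<b$ and $\nu_h([a,b])=0$ for all $h$, then $|H_{jl}(\bnu;a,b)-H_{jl}(\bnu;b,a)|\le288\,m_jm_l/n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\bnu$ be small, with $\nu_j$ carried by $(j-1,j)$, and move the supports into $[n]$ by an increasing map. If $j<j'$ and $i\ge i'$, then one of the projections $p_{ij},p_{i'j'}$ of Lemma \ref{model} is zero. So $(p_{ij})$ satisfies the relations of $A_i(k,n)$, and applying $\psi$ to \eqref{inv} gives $F(\bnu)=T(\mathbf j)$. Now (1) follows from Lemma \ref{extrap} for $P=F-T(\mathbf j)$. Parts (2) and (3) follow from that lemma and Proposition \ref{key}, with $\Omega_h=\R$ and $\Omega_h=\R\setminus[a,b]$ respectively.
\end{proof}

We now pass from $(\lambda_1,\dotsc,\lambda_k)$ to the free sample in two steps. The first step mixes the measures together, and the second makes them discrete.

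\begin{proposition}\label{mix}
$|F(\lambda_1,\dotsc,\lambda_k)-F(\lambda,\dotsc,\lambda)|\le288\,m^2/n$.
\end{proposition}

\begin{proof}
For $s\in[0,1]$ let $\nu_j=(1-s)\lambda_j+s\lambda$, and set
\[
\Phi_j(a)=\sum_{r:\,j_r=j}\int K(\mathbf x)|_{x_r=a}\prod_{q\ne r}d\nu_{j_q}(x_q).
\]
Then $\frac d{ds}F(\bnu)=\sum_j\int\Phi_j\,d(\lambda-\lambda_j)$. So it suffices to show that the oscillation of $\Phi_j$ on $[0,k]$ is at most $288\,m_jm/n$.

Let $J=[a,b]$ have small length $\varepsilon$, and let $\bnu^J$ be obtained by conditioning each $\nu_h$ on the complement of $J$. Since $K$ depends only on the order type, $K|_{x_r=a}-K|_{x_r=b}$ vanishes unless another coordinate lies in $J$. The set where two other coordinates lie in $J$ has measure $O(\varepsilon^2)$. If $x_{r'}\in(a,b)$ and the remaining coordinates are outside $J$, the difference equals $K|_{x_r=a,\,x_{r'}=b}-K|_{x_r=b,\,x_{r'}=a}$.

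Compare this with \eqref{hess} at $\bnu^J$. There, the terms involving at most one of $\delta_a,\delta_b$ are unchanged when $a$ and $b$ are exchanged. Therefore
\[
\Phi_j(a)-\Phi_j(b)=\sum_l\nu_l(J)\bigl(H_{jl}(\bnu^J;a,b)-H_{jl}(\bnu^J;b,a)\bigr)+O(\varepsilon^2),
\]
uniformly in the position of $J$. By Corollary \ref{all}(3), the sum is at most $\frac{288m_j}n\sum_lm_l\nu_l(J)$ in absolute value. Add these estimates over a subdivision of an arbitrary subinterval of $[0,k]$, and let the mesh tend to zero.
\end{proof}

\begin{proposition}\label{collapse}
If $\upsilon$ is the uniform measure on $[n]$, then $|F(\lambda,\dotsc,\lambda)-F(\upsilon,\dotsc,\upsilon)|\le9m^2/n$.
\end{proposition}

\begin{proof}
Divide $(0,k)$ into $n$ equal open intervals. One interval at a time, move the mass of $\lambda$ in that interval to its midpoint, in all $k$ entries simultaneously. The final value of $F$ is $F(\upsilon,\dotsc,\upsilon)$.

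Consider the step for the interval $J$. The measures before and after it both have the form $(1-\frac1n)\nu+\frac1n\eta$, with the same $\nu$, where $\nu(J)=0$ and $\eta(J)=1$. Set $\nu_s=(1-s)\nu+s\eta$ and $f_\eta(s)=F(\nu_s,\dotsc,\nu_s)$. Neither $f_\eta(0)$ nor $f_\eta'(0)$ depends on $\eta$, since $K$ is unchanged when one coordinate moves inside $J$ and the others stay outside. As $\eta-\nu=(\eta-\nu_s)/(1-s)$, we have
\[
f_\eta''(s)=\frac1{(1-s)^2}\sum_{j,l}\iint H_{jl}((\nu_s,\dotsc,\nu_s);a,b)\,d\eta(a)\,d\eta(b).
\]
So $|f_\eta''(s)|\le8m^2/(1-s)^2$ by Corollary \ref{all}(2). By Taylor's theorem the step changes $F$ by at most $8m^2/(n-1)^2$. There are $n$ steps, and $8n/(n-1)^2\le9/n$ for $n\ge72$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
The two moments to be compared are $T(\mathbf j)$ and, by Lemma \ref{model}, $F(\upsilon,\dotsc,\upsilon)$. If $n\ge72dm^2$, they differ by at most $297m^2/n$, by Corollary \ref{all}(1) and Propositions \ref{mix} and \ref{collapse}. If $n<72dm^2$, they differ by at most $2\le144dm^2/n$.
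\end{proof}

\section{Infinite sequences}\label{infsec}

In this section $(\rho_i)_{i\in\N}$ takes values in a W$^*$-probability space which need not be tracial, and $M$ denotes the von Neumann algebra generated by the sequence. We call a sequence $(x_N)$ \textit{null} if it is bounded in norm and $|x_N|_2\to0$. Equivalently, it is bounded and tends strongly to $0$. So if $(x_N)$ is null then so is $(x_Ny)$ for each fixed $y$.

\begin{definition}\label{tight}
The sequence $(\rho_i)_{i\in\N}$ is \textit{tight} if $(x_N\rho_{i_N}(c))$ is null for every null sequence $(x_N)$ in $M$, every $c\in C$ and every choice of indices $i_N$.
\end{definition}

\begin{lemma}\label{auto}
An identically distributed sequence is tight if $\varphi$ is a trace, if the sequence is exchangeable, or if it extends to a stationary sequence $(\rho_i)_{i\in\Z}$ in a W$^*$-probability space.
\end{lemma}

\begin{proof}
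For a trace, $|x\rho_i(c)|_2\le\|\rho_1(c)\|\,|x|_2$. In the other two cases there are state-preserving automorphisms $\gamma_i$, of $M$ or of the algebra generated by the two-sided sequence, such that $\gamma_i\circ\rho_1=\rho_i$. Then $(\gamma_{i_N}^{-1}(x_N))$ is null, and $|x_N\rho_{i_N}(c)|_2=|\gamma_{i_N}^{-1}(x_N)\rho_1(c)|_2\to0$.
\end{proof}

\begin{para}\label{setup}
By Theorem \ref{known} and Lemma \ref{auto}, we have (iii) $\Rightarrow$ (i) $\Rightarrow$ (ii) in Theorem \ref{infinite}. For the rest of the section we assume (ii).

The sequence is $(k,k+2)$-invariant for every $k$. Indeed, choose $(k',n')\in\mathcal S$ with $k'\ge k$ and $n'\ge k'+2$. If $u$ is the generating matrix of $A_i(k,k+2)$, then $u\oplus1_{k'-k}$, with rows of zeros appended, satisfies the relations of $A_i(k',n')$.

Taking matrices with entries $0$ and $1$, we see that omitting one term of the sequence does not change its distribution. So the sequence is spreadable, and for $h\ge0$ there is a normal $\varphi$-preserving endomorphism $\theta_h$ of $M$ with $\theta_h\rho_i=\rho_i$ for $i\le h$ and $\theta_h\rho_i=\rho_{i+1}$ for $i>h$. Write $\theta=\theta_0$.
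\end{para}

The next lemma adapts arguments from \cite{kos} and \cite[Section 4]{cur2}.

\begin{lemma}\label{tail}
For $x\in M$, the averages $\frac1N\sum_{h<N}\theta^h(x)$ converge strongly to an element $E[x]$, and $E$ is a $\varphi$-preserving conditional expectation onto the tail algebra $B$. The sequence $(\wt\rho_i)_{i\in\N}$ is identically distributed with respect to $E$. With respect to $\varphi$, it is spreadable and $(k,k+2)$-invariant for all $k$.
\end{lemma}

\begin{proof}
Let $b\in B$. Then $\theta_h(b)=\theta(b)$ for all $h$, so for $y$ in the algebra generated by $\rho_1(C),\dotsc,\rho_h(C)$ we have $\varphi(yb)=\varphi(\theta_h(yb))=\varphi(y\theta(b))$. Hence $\theta(b)=b$. Conversely, a fixed point of $\theta$ lies in $\bigcap_h\theta^h(M)=B$. The first statement now follows from von Neumann's mean ergodic theorem. Since $E\theta=E$ and every $\theta_h$ fixes $B$, the sequence $(\wt\rho_i)$ is identically distributed with respect to $E$, and is spreadable.

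Let $u$ be the generating matrix of $A_i(k,k+2)$, and let $b_0,\dotsc,b_m$ be in the algebra generated by $\rho_{k+1}(C),\dotsc,\rho_{k+N}(C)$. Applying $(k+N,k+N+2)$-invariance to $u\oplus1_N$ gives, for $\mathbf j\in[k]^m$,
\begin{multline*}
\varphi\bigl(b_0\rho_{j_1}(c_1)b_1\dotsb\rho_{j_m}(c_m)b_m\bigr)1\\
=\sum_{\mathbf i}\varphi\bigl(\theta^2(b_0)\rho_{i_1}(c_1)\theta^2(b_1)\dotsb\rho_{i_m}(c_m)\theta^2(b_m)\bigr)\,u_{i_1j_1}\dotsb u_{i_mj_m}.
\end{multline*}
Both sides are normal in each $b_r$. So the identity holds for $b_r\in B$, where $\theta^2(b_r)=b_r$. This is the required invariance.
\end{proof}

Now fix $\beta_1,\dotsc,\beta_m\in C*B$ with $E[\wt\rho_1(\beta_r)]=0$ for each $r$, and write
\[
T(\mathbf j)=\varphi(\wt\rho_{j_1}(\beta_1)\dotsb\wt\rho_{j_m}(\beta_m)).
\]
This depends only on the order type of $\mathbf j$.

\begin{lemma}\label{single}
If some value occurs exactly once in $\mathbf j$, then $T(\mathbf j)=0$.
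\end{lemma}

\begin{proof}
Suppose that $j_r$ occurs once. Adding $N$ to each index larger than $j_r$, and $h\in\{0,\dotsc,N-1\}$ to $j_r$, preserves the order type. Averaging over $h$, we get $T(\mathbf j)=\varphi(y_Nx_Nz_N)$. Here $x_N=\frac1N\sum_{h<N}\theta^h(\wt\rho_{j_r}(\beta_r))$, while $y_N$ and $z_N$ are the products of the factors before and after position $r$.

The sequence $(y_N)$ is bounded, and $(x_N)$ is null by Lemma \ref{tail}. Also $z_N$ is a fixed finite sum of products, in which each factor is either a fixed element of $B$ or of the form $\rho_{i_N}(c)$ with $c$ fixed. By tightness, multiplying on the right by these factors one at a time shows that $(x_Nz_N)$ is null. Hence $|T(\mathbf j)|\le\|y_N\|\,|x_Nz_N|_2\to0$.
\end{proof}

The remaining step, an induction using two non-commuting projections, follows the idea of K\"ostler and Speicher \cite{ksp}.

\begin{proof}[Proof of (ii) $\Rightarrow$ (iii) in Theorem \ref{infinite}]
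Call $\mathbf j$ \textit{alternating} if neighbouring entries are distinct. It is enough to show that $T(\mathbf j)=0$ for all alternating $\mathbf j$. Indeed, replacing $\beta_1$ by $b\beta_1$ for arbitrary $b\in B$ then shows that $E[\wt\rho_{j_1}(\beta_1)\dotsb\wt\rho_{j_m}(\beta_m)]=0$.

Suppose not, and choose an alternating $\mathbf j\in[k]^m$ with $T(\mathbf j)\ne0$ which takes as many distinct values as possible. A non-crossing partition has a block which is an interval, and for $\ker\mathbf j$ such a block would be a singleton. So by Lemma \ref{single}, there are values $a<b$ whose blocks in $\ker\mathbf j$ cross.

Let $p,q\in M_2(\C)$ be rank one projections with $pqp=p/2$. Define a $(k+2)\times k$ matrix $u$ by
\[
u_{aa}=p,\qquad u_{a+1,a}=1-p,\qquad u_{b+1,b}=q,\qquad u_{b+2,b}=1-q,
\]
together with $u_{jj}=1$ for $j<a$, $u_{j+1,j}=1$ for $a<j<b$, $u_{j+2,j}=1$ for $j>b$, and all other entries zero. It satisfies the relations of $A_i(k,k+2)$, so by Lemma \ref{tail},
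\[
T(\mathbf j)1=\sum_{\mathbf i}T(\mathbf i)\,u_{i_1j_1}\dotsb u_{i_mj_m}.
\]
Every $\mathbf i$ with a non-zero product is alternating, with $\ker\mathbf i\le\ker\mathbf j$. By maximality, only those with $\ker\mathbf i=\ker\mathbf j$ contribute. There are four of these, indexed by $P\in\{p,1-p\}$ and $Q\in\{q,1-q\}$, and each has $T(\mathbf i)=T(\mathbf j)$.

The corresponding product of entries of $u$ reduces to an alternating word in $P$ and $Q$. Its length $s$ is the same in the four cases, and $s\ge4$ because the blocks cross. Since $PQP=P/2$ and $QPQ=Q/2$, the four words add up to $2^{1-\lfloor s/2\rfloor}1$. Thus $T(\mathbf j)=2^{1-\lfloor s/2\rfloor}T(\mathbf j)$, a contradiction.
\end{proof}

\section{Examples}\label{examples}

In this section we prove the three parts of Theorem \ref{sharp}.

\begin{para}\textbf{The rate of approximation.}
Choose orthonormal systems $\xi_1,\dotsc,\xi_n$ and $\eta_1,\dotsc,\eta_n$ in a real Hilbert space such that $\langle\xi_i,\eta_j\rangle$ is $1/n$ for $i<j$ and $0$ otherwise. This is possible because the prescribed matrix is a contraction. Let $s(\xi)$ be the semicircular operators on the full Fock space, with vacuum vector $\Omega$ and vacuum trace $\tau$ (see \cite{vdn}). Let $C=W^*(s(\xi_1),s(\eta_1))$, and let $\rho_i$ be the normal embedding sending these two generators to $s(\xi_i)$ and $s(\eta_i)$.
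\end{para}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
If each $c_r$ is one of the generators, a joint moment is a sum over non-crossing pairings of products of covariances $\gamma(i,i')$. Each covariance depends only on $\sgn(i-i')$, so by \eqref{sign},
\[
\sum_{i,i'}\gamma(i,i')\,u_{ij}u_{i'j'}=\gamma(j,j')1.
\]
Removing neighbouring pairs one after another proves \eqref{inv} for the generators. It follows for polynomials, and then for all of $C$ by normality. So the sequence is quantum spreadable.

Let $m=2k\le n$ and $g(x)=\sqrt{1-1/k}+\sqrt{-1}\,\sgn(x)/\sqrt k$. Let $I=[k]$ and $J=\{k+1,\dotsc,2k\}$. Consider the unitaries $a_I=\prod_{i\in I}g(s(\xi_i))$ and $b_I=\prod_{i\in I}g(s(\eta_i))$, in increasing order of $i$, and define $a_J,b_J$ likewise. Applied to $\Omega$, all four give copies of one vector $w$ in the Fock space over $\C^k$.

Let $e=k^{-1/2}(1,\dotsc,1)$. The matrix $(\langle\xi_i,\eta_j\rangle)_{i\in I,j\in J}$ is $k/n$ times the projection onto $e$, and the matrix with $I,J$ exchanged is zero. Hence
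\[
\tau(a_I^*b_J)-\tau(a_J^*b_I)=\sum_{h\ge1}(k/n)^h\,|\langle w,e^{\otimes h}\rangle|^2\ge\frac kn\,|\langle w,e\rangle|^2.
\]
By freeness, $\tau(s(\xi_i)a_I)=\sqrt{-1}\,k^{-1/2}(1-1/k)^{(k-1)/2}\,\tau(|s(\xi_i)|)$ for $i\in I$, and $\tau(|s(\xi_i)|)=8/3\pi$. So $|\langle w,e\rangle|^2=(1-1/k)^{k-1}(8/3\pi)^2>1/4$.

These two moments of order $m$ thus differ by at least $k/4n$. They differ only by a permutation of the indices, so they coincide for an exchangeable sequence. One of them is therefore in error by at least $k/8n=m/16n$.
\end{proof}

\begin{para}\textbf{A non-tracial state.}
Here the mean of a variable will depend on whether its index is smaller or larger than that of its neighbour. This idea comes from Hasebe's three-state product \cite{has}. The point to be proved is that the resulting state is both quantum spreadable and faithful.

For $i\ge1$ and $l\ge0$, set $a(i,l)=1/2$ if $i<l$ and $a(i,l)=0$ otherwise, and set $b(i,l)=\sqrt{1-a(i,l)^2}$. Take a Hilbert space with orthonormal basis $(e_{\mathbf w})$ indexed by the finite alternating words over $\N$, and let $\Omega=e_\emptyset$. If $\mathbf w$ has first letter $l\ne i$, where $l=0$ for the empty word, define
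\[
x_ie_{\mathbf w}=a(i,l)e_{\mathbf w}+b(i,l)e_{i\mathbf w},\qquad x_ie_{i\mathbf w}=b(i,l)e_{\mathbf w}-a(i,l)e_{i\mathbf w}.
\]
Each $x_i$ is a self-adjoint unitary, so it defines a $*$-homomorphism $\rho_i$ on $C=\C[\Z_2]$. Let $M=W^*(x_i:i\in\N)$, and let $\varphi$ be the vector state of $\Omega$.

For an alternating word $\mathbf w=w_1\dotsb w_m$ and $h\ne w_m$, put
\[
y^h_{\mathbf w}=\prod_{r=1}^m\bigl(x_{w_r}-a(w_r,w_{r+1})\bigr),\qquad\text{where }w_{m+1}=h.
\]
Then $f_{\mathbf w}:=y^0_{\mathbf w}\Omega$ equals $b_{\mathbf w}e_{\mathbf w}$, where $b_{\mathbf w}=\prod_rb(w_r,w_{r+1})$ with $w_{m+1}=0$. By induction on length, the $y^0_{\mathbf w}$ with letters in $[k]$ span the polynomials in $x_1,\dotsc,x_k$, using only the relations $x_i^2=1$.
\end{para}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
The sequence is not exchangeable, since $\varphi(x_2x_1x_2)=1/2$ and $\varphi(x_1x_2x_1)=0$.

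Let $\mathbf j$ be a non-empty alternating word. By \eqref{sign}, if $u_{i_1j_1}\dotsb u_{i_mj_m}\ne0$ then $\mathbf i$ is alternating and $a(i_r,i_{r+1})=a(j_r,j_{r+1})$ for $r<m$. So the substitution $x_j\mapsto\sum_ix_i\otimes u_{ij}$ sends $y^0_{\mathbf j}$ to $\sum_{\mathbf i}y^0_{\mathbf i}\otimes u_{i_1j_1}\dotsb u_{i_mj_m}$, summed over alternating $\mathbf i$. As $\varphi$ vanishes on $y^0_{\mathbf j}$ and on each $y^0_{\mathbf i}$, the sequence is quantum spreadable.

It remains to show that $\varphi$ is faithful on $M$. For $l\in\N$, define $R_l$ on the span of the basis by $R_lf_{\mathbf w}=y^0_{\mathbf w}e_l$. Then $R_ly\Omega=yx_l\Omega$ for every polynomial $y$. If each $R_l$ is bounded, then these operators lie in $M'$, and $\Omega$ is cyclic for $M'$ and hence separating for $M$.

From $y^h_{\mathbf vi}=y^i_{\mathbf v}(x_i-a(i,h))$ and $x_le_l=\Omega$ we obtain
\begin{align*}
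y^h_{\mathbf vi}e_l&=f_{\mathbf vil}+\bigl(a(i,l)-a(i,h)\bigr)\,y^i_{\mathbf v}e_l&&(h<l,\ i\ne l),\\
y^h_{\mathbf vl}e_l&=y^l_{\mathbf v}\Omega&&(h<l),\\
y^h_{\mathbf vi}\Omega&=f_{\mathbf vi}-a(i,h)\,y^i_{\mathbf v}\Omega.
\end{align*}
The last term of the first line vanishes unless $h<i<l$, and that of the third line vanishes unless $i<h$. Apply these rules repeatedly to $y^0_{\mathbf w}e_l$. The superscript first increases strictly, up to at most $l$, and then decreases strictly, so fewer than $2l$ letters are removed. Therefore $R_lf_{\mathbf w}$ is a combination of at most $2l$ vectors $f_{\mathbf v}$ or $f_{\mathbf vl}$, with coefficients of modulus at most $1$. Each $\mathbf v$ is obtained from $\mathbf w$ by deleting a final segment of fewer than $2l$ letters, all belonging to $[l]$.

For such $\mathbf v$, the ratios $b_{\mathbf v}/b_{\mathbf w}$ and $b_{\mathbf vl}/b_{\mathbf w}$ are at most $(2/\sqrt3)^{2l}$. So in the basis $(e_{\mathbf w})$, the entries of $R_l$ and the number of non-zero entries in each row and column are bounded in terms of $l$. By the Schur test, $R_l$ is bounded.
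\end{proof}

\begin{para}\textbf{Too few quantum increasing sequences.}
Suppose that \eqref{star} fails. Choose $K\ge2$ such that every $(k,n)\in\mathcal S$ has $k\le K$ or $n\le k+1$. Let $w(t_0,\dotsc,t_K)$ be the concatenation of all $(K+1)!$ orderings of the letters $t_0,\dotsc,t_K$, and let
\[
G=\bigl\langle g_i,\ i\in\N\ \bigm|\ w(g_{i_0},\dotsc,g_{i_K})^6=1\text{ for all distinct }i_0,\dotsc,i_K\bigr\rangle.
\]
Let $C=\C[\Z]$, and let $\rho_i$ send the generator to $g_i$ in the group von Neumann algebra of $G$, with its canonical trace $\tau$. Permutations of the generators are automorphisms of $G$, so this sequence is exchangeable.
\end{para}

\begin{proof}[Proof of Theorem \ref{sharp}(3)]
Every cyclic permutation of a relator or its inverse has the form $v^6$ with $|v|=|w|$. Two different such words have a common prefix shorter than $|w|$, so the presentation satisfies the small cancellation condition $C'(1/6)$. By Greendlinger's lemma \cite[Section V.4]{ls}, a non-empty reduced word which is trivial in $G$ contains more than half of some $v^6$. It then contains some $w(g_{i_0},\dotsc,g_{i_K})^{\pm1}$, and hence $K+1$ consecutive letters with strictly increasing indices. Consequently
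\begin{equation}\label{zero}
\tau(g_{i_1}^{a_1}\dotsb g_{i_m}^{a_m})=0
\end{equation}
whenever $m\ge1$, all $a_r\ne0$, and $\mathbf i$ is alternating with no $K+1$ consecutive entries increasing.

Let $k\le K$. It suffices to check \eqref{inv} on words $g_{j_1}^{a_1}\dotsb g_{j_m}^{a_m}$ with $\mathbf j\in[k]^m$ alternating and all $a_r\ne0$. By \eqref{sign}, each contributing $\mathbf i$ has the same ascents and descents as $\mathbf j$, so both sides vanish by \eqref{zero}. If instead $n\le k+1$, then $A_i(k,n)$ is the commutative algebra of functions on increasing sequences \cite[Section 2]{cur2}, and \eqref{inv} follows from exchangeability. So the sequence is $(k,n)$-invariant for all $(k,n)\in\mathcal S$.

Suppose that it were quantum exchangeable, and let $E$ be given by Theorem \ref{infinite}(iii). For $a\ne0$, freeness and \eqref{zero} give $|E[g_1^a]|_2^2=\tau(g_1^{-a}g_2^a)=0$. By freeness again, every non-empty reduced word in the $g_i$ would have trace $0$. But the relators have trace $1$.
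\end{proof}

\end{document}
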